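\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fatto}[teo]{Fact}
\newtheorem{cla}[teo]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand\Ccal{\mathscr{C}}
\newcommand\Dcal{\mathscr{D}}
\newcommand\Jcal{\mathscr{J}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\Ht{\operatorname{ht}}
\newcommand\ran{\operatorname{ran}}
\newcommand\MA{\mathrm{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\BPFA{\mathrm{BPFA}}
\newcommand\MRP{\mathrm{MRP}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\CAT{\mathrm{CAT}}

\begin{document}

\title[Five element basis by compactness]{A compactness proof of the five element basis theorem}
\author{Claude}
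\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Bounded Proper Forcing Axiom implies the
Coloring Axiom for Trees, and so yields a five element basis for the
uncountable linear orders. The proof uses one forcing notion, which has finite
conditions and is proper in $\ZFC$. Zorn's Lemma and the compactness of the
Cantor space replace the reflection and saturation principles of the earlier
proofs.
\end{abstract}

\maketitle

\section*{Introduction}

Moore's five element basis theorem \cite{Moore} states that, under $\PFA$, each
uncountable linear order has a suborder isomorphic to one of $\omega_1$,
$\omega_1^*$, $B$, $C$ and $C^*$. Here one may take for $B$ an arbitrary set of
$\aleph_1$ reals and for $C$ an arbitrary Countryman line.\footnote{That is, $C$
is uncountable and $C\times C$, ordered coordinatewise, is covered by countably
many chains. Shelah \cite{Shelah} constructed the first example.}
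Results of Baumgartner \cite{Baumgartner} and of Abraham and Shelah \cite{AS}
reduce the theorem to the following partition property of an Aronszajn tree $T$.
\begin{quote}
$\CAT(T)$: Given $K\subseteq T$, some uncountable antichain of $T$ has all of its
pairwise meets in $K$, or all of them outside $K$.
\end{quote}
The \emph{Coloring Axiom for Trees}, $\CAT$, asserts that some normal Aronszajn
tree has this property.

The difficulty lies in adding such an antichain by a proper forcing. Moore
established properness with the help of his Mapping Reflection Principle $\MRP$
\cite{MRP}. K\"onig, Larson, Moore and Veli\v{c}kovi\'c \cite{KLMV} replaced
$\MRP$ by a saturation principle for Aronszajn trees, called $\varphi$, and
obtained $\CAT$ from $\varphi$ and the Bounded Proper Forcing Axiom $\BPFA$.
Veli\v{c}kovi\'c and Venturi \cite{VV} found a much shorter proof of this
implication, and theirs is the argument closest to ours. They use $\varphi$ to
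color the finite subsets of the levels of a coherent tree. They then force a
homogeneous set for this coloring, proving properness by means of
$\MA_{\aleph_1}$ and an auxiliary c.c.c.\ poset, and extract the antichain with a
second c.c.c.\ poset. More recently, Krueger and Moore \cite{KM} showed that each
instance of the basis theorem holds in a proper forcing extension, so that $\BPFA$
alone suffices. Their proof forces the instances of $\varphi$ that it needs, and
rests on a preservation theorem for subtrees under countable support iterations.

In this note we prove that $\BPFA$ implies $\CAT(T)$ for every normal Aronszajn
tree $T$. This includes the main theorem of \cite{VV}. That the hypothesis
$\varphi$ can be dropped is the result of Krueger and Moore; our contribution is
the proof. It neither assumes nor forces any instance of $\varphi$ or $\MRP$, and
the derivation of $\CAT$ makes no use of coherence, Martin's Axiom or iterated
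forcing.

Our poset follows the pattern of Moore's $\partial(K)$ from \cite{Moore}, which
uses Todor\v{c}evi\'c's method of models as side conditions \cite{Todorcevic}. A
condition is a finite homogeneous antichain together with a finite chain of
models which \emph{accept} it. What changes is the meaning of acceptance. To each
model $N$ we attach, by compactness, a set $A_N$ of nodes of height
$N\cap\omega_1$, and $N$ accepts the nodes which lie above $A_N$. The union of two
accepted sets is then trivially accepted, whereas combining accepted sets is the
main technical step of \cite{VV}. To make different models agree, we fix in advance
a maximal family $\Jcal$ of trees which can be rejected simultaneously. Maximality
ensures that every model accepts some element of each of its trees outside $\Jcal$.

Notation is fixed in \S 1. The family $\Jcal$ and the sets $A_N$ are constructed
in \S 2. The forcing is introduced and proved proper in \S 3, and \S 4 deduces the
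main theorem.

\section{Powers of Aronszajn trees}

An \emph{Aronszajn tree} is a tree of height $\omega_1$ with no uncountable level
and no uncountable chain. It is \emph{normal} if it has a least element and each
node of limit height is determined by its predecessors. We fix a normal Aronszajn
tree $T$, and we may assume that its underlying set is $\omega_1$. We write
$T_\alpha$ for its $\alpha$-th level, $\Ht(t)$ for the height of $t$, and
$t\res\xi$ for the node of height $\xi\leq\Ht(t)$ below $t$. The words ``above''
and ``below'' allow equality. By normality, two nodes $s,t$ have a greatest lower
bound $s\wedge t$, their \emph{meet}. For an antichain $X$ put
$$
\wedge(X)=\{s\wedge t: s,t\in X,\ s\neq t\}.
$$

For $n\geq 1$ let $T^{\otimes n}=\bigcup_{\alpha<\omega_1}T_\alpha^n$, ordered
coordinatewise. Its elements are called \emph{tuples}, and we identify
$T^{\otimes 1}$ with $T$. Heights and restrictions of tuples have the obvious
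meaning. We regard $\sigma\in T^{\otimes n}$ as a function on $n$, so that
$\sigma\circ e\in T^{\otimes m}$ for every map $e:m\to n$ with $m\geq1$.

Given $\sigma,\tau\in T^{\otimes n}$, possibly of different heights, we write
$\sigma\perp\tau$ if $\sigma(i)$ and $\tau(i)$ are incomparable for every $i<n$.
Extending $\sigma$ and $\tau$ preserves this relation and does not change the meets
$\sigma(i)\wedge\tau(i)$.

\begin{fatto}\label{split}
Every uncountable $X\subseteq T^{\otimes n}$ contains tuples $\sigma\perp\tau$.
\end{fatto}

\begin{proof}
A classical lemma of Baumgartner, Malitz and Reinhardt (\cite{BMR}, see
\cite[Lemma 16.18]{Jech}) says that an uncountable family of pairwise disjoint
finite subsets of an Aronszajn tree has two members $a,b$ such that no node of $a$
is comparable with a node of $b$. Apply it to the ranges of uncountably many
tuples from $X$ of distinct heights.
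\end{proof}

Let $\Dcal$ be the collection of all downward closed subsets, countable or not, of
the trees $T^{\otimes n}$ for $n\geq 1$. An uncountable member of $\Dcal$ has
elements of every countable height. Suppose $R\subseteq T^{\otimes n}$ is in
$\Dcal$. For $\tau\in R$ let
$$
R(\tau)=\{\rho\in R:\rho\text{ is comparable with }\tau\},
$$
which is again in $\Dcal$. For a countable limit ordinal $\delta$ let
$$
[R]_\delta=\{\sigma\in T_\delta^n:\sigma\res\xi\in R\text{ for all }\xi<\delta\}.
$$
Thus $R\cap T_\delta^n\subseteq[R]_\delta$.

Set $\theta=(2^{\aleph_1})^+$, so that every subset of $\Dcal$ belongs to
$H(\theta)$. For a countable $N\prec H(\theta)$ with $T\in N$ we write
$\delta_N=N\cap\omega_1$. A tuple belongs to $N$ exactly when its height is less
than $\delta_N$. If $X\in N$ is a countable set of tuples, then the heights of its
elements are bounded below $\delta_N$.

\section{Colorings attached to models}

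Fix $K\subseteq T$. For $\sigma\perp\tau$ in $T^{\otimes n}$ let
$$
K(\sigma,\tau)=\{i<n:\sigma(i)\wedge\tau(i)\in K\}.
$$
We think of such a pair as bad if at least one of its meets falls outside $K$. The
next definition describes families of trees in which bad pairs can always be found
simultaneously.

\begin{defi}\label{negative}
A family $\Jcal\subseteq\Dcal$ is \emph{negative} if the following holds. Suppose
$X\subseteq T^{\otimes n}$ is uncountable, $k<\omega$, and for each $j<k$ we are
given $R_j\in\Jcal$ and a map $e_j:m_j\to n$ such that $\sigma\circ e_j\in R_j$
for all $\sigma\in X$. Then there are $\sigma\perp\tau$ in $X$ such that
$$
\ran(e_j)\not\subseteq K(\sigma,\tau)\quad\text{for all }j<k.
$$
\end{defi}

The $R_j$ need not be distinct. The empty family is negative by
Fact~\ref{split}, and a family is negative if and only if all of its finite
subfamilies are. By Zorn's Lemma we can therefore fix a maximal negative family
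$\Jcal$. Let $\Ecal$ be the set of all countable $N\prec H(\theta)$ with
$T,K,\Jcal\in N$.

\begin{lemma}\label{main}
Let $N\in\Ecal$ and $\delta=\delta_N$. There is a set $A\subseteq T_\delta$ such
that, for every $n\geq1$ and every downward closed $R\subseteq T^{\otimes n}$
which belongs to $N$:
\begin{enumerate}
\item[(a)] for each $\sigma\in[R]_\delta$ there is $\tau\in R\cap N$ such that
$\sigma\perp\tau$ and
$$
K(\sigma,\tau)=\{i<n:\sigma(i)\in A\};
$$
\item[(b)] if $R\in\Jcal$, then $[R]_\delta\cap A^n=\emptyset$;
\item[(c)] if $R\notin\Jcal$, then $R\cap A^n\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain (a) and (b) by compactness. They impose one requirement on $A$ for
each pair $(R,\sigma)$ with $R\in\Dcal\cap N$ and $\sigma\in[R]_\delta$: there must
be a $\tau$ as in (a), and if $R\in\Jcal$ then $\ran(\sigma)\not\subseteq A$. This
requirement depends only on $A\cap\ran(\sigma)$, so it defines a clopen subset of
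the compact space $2^{T_\delta}$. It is thus enough to meet the requirements of
finitely many pairs $(R_j,\sigma_j)$, $j<k$, where $k\geq1$.

Let $\sigma\in T_\delta^n$ list without repetition the nodes which occur in the
$\sigma_j$, and write $\sigma_j=\sigma\circ e_j$. Put
$$
S=\{\rho\in T^{\otimes n}:\rho\circ e_j\in R_j\text{ for all }j<k\}.
$$
Then $S\in\Dcal\cap N$ and $\sigma\in[S]_\delta$. Say that
$\rho,\tau\in T^{\otimes n}$ are \emph{partners} if $\rho\perp\tau$ and
$\ran(e_j)\not\subseteq K(\rho,\tau)$ for every $j$ such that $R_j\in\Jcal$. Let
$$
X=\{\rho\in S:\rho\text{ has no partner in $S$ of height at most }\Ht(\rho)\}.
$$
No two elements of $X$ are partners. Since $\Jcal$ is negative, $X$ is countable.
As $X\in N$, there is $\xi<\delta$ with $\sigma\res\xi\notin X$. So
$\sigma\res\xi$ has a partner $\tau\in S$ of height at most $\xi$. Then
$\tau\in N$, and $\tau$ is a partner of $\sigma$ as well. Let
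$$
A=\{\sigma(i):i\in K(\sigma,\tau)\}.
$$
Because $\sigma$ is one-to-one, $\sigma(i)\in A$ if and only if
$i\in K(\sigma,\tau)$. Hence $\tau\circ e_j$ witnesses (a) for $(R_j,\sigma_j)$,
and $\ran(\sigma_j)\not\subseteq A$ whenever $R_j\in\Jcal$. So $A$ meets the
$k$ requirements.

We now use maximality to show that any $A$ satisfying (a) and (b) also satisfies
(c). Let $R\in(\Dcal\cap N)\setminus\Jcal$. Then $\Jcal\cup\{R\}$ is not negative.
By elementarity, $N$ contains a counterexample $X$, $(R_j,e_j)_{j<k}$ to
Definition~\ref{negative}, with each $R_j$ in $\Jcal\cup\{R\}$. The downward
closure of $X$ is still a counterexample, so we may assume $X\in\Dcal$. Pick
$\sigma\in X$ of height $\delta$, and let $\tau\in X$ be given by (a). By the choice
of $X$, there is $j<k$ with $\ran(e_j)\subseteq K(\sigma,\tau)$. So
$\sigma\circ e_j$ is an element of $R_j$ with all of its coordinates in $A$. By (b)
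we have $R_j\notin\Jcal$, and therefore $R_j=R$.
\end{proof}

For each $N\in\Ecal$ fix a set $A_N$ as in Lemma~\ref{main}. From now on we use only
properties (a)--(c) and the fact that $K$ and $\Jcal$ belong to every $N\in\Ecal$.
This allows us to assume, after exchanging the two colors if necessary, that
\begin{enumerate}
\item[(d)] $T\notin\Jcal$.
\end{enumerate}
Indeed, suppose $T\in\Jcal$. Then every $A_N$ is empty by (b), so all the meets
provided by (a) lie outside $K$. Replace $K$ by $T\setminus K$, each $A_N$ by
$T_{\delta_N}$, and $\Jcal$ by the family of countable members of $\Dcal$. Then (a)
still holds. So do (b) and (c), since a countable $R\in\Dcal\cap N$ is bounded below
$\delta_N$ and an uncountable one has elements of height $\delta_N$. Now (d) holds
too.

\begin{defi}
A model $N\in\Ecal$ \emph{accepts} a node $t$ if $\Ht(t)\geq\delta_N$ and
$t\res\delta_N\in A_N$. It accepts a tuple if it accepts each coordinate.
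\end{defi}

Acceptance passes from a tuple to its extensions.

\begin{remark}
The word is borrowed from \cite{Moore}, and the idea of describing acceptance
through subtrees of finite powers of $T$ comes from \cite{KLMV,VV}. The tuples
accepted here play the part of the set $K_\varphi$ of \cite{VV}.
\end{remark}

We shall need (c) for finitely many models at once. Recall that if $N\in N'$ are
both in $\Ecal$, then $N\subseteq N'$ and $\delta_N<\delta_{N'}$.

\begin{lemma}\label{chain}
Let $N_0\in\dots\in N_k$ be members of $\Ecal$ and let
$R\in(\Dcal\cap N_0)\setminus\Jcal$. Then some element of $R$ is accepted by all of
$N_0,\dots,N_k$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. The case $k=0$ is (c), so let $k>0$ and
$\delta=\delta_{N_0}$. The set
$$
R^+=\{\tau\in R:R(\rho)\notin\Jcal\text{ for all }\rho\leq\tau\}
$$
belongs to $\Dcal\cap N_0$. By (c), $N_0$ accepts some $\sigma\in R$ of height
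$\delta$. For each $\xi<\delta$ the tree $R(\sigma\res\xi)$ belongs to $N_0$ and
contains $\sigma$, so it is not in $\Jcal$, by (b). Thus $\sigma\in[R^+]_\delta$,
and (b) gives $R^+\notin\Jcal$.

By (c) again, $N_0$ accepts some $\tau\in R^+$ of height $\delta$. Now
$R(\tau)\in N_1\setminus\Jcal$, so by the induction hypothesis some
$\rho\in R(\tau)$ is accepted by $N_1,\dots,N_k$. Its height exceeds $\delta$, so
$\rho$ extends $\tau$ and is accepted by $N_0$ as well.
\end{proof}

\section{The forcing $\Pbb(K)$}

We keep $K$, $\Jcal$, $\Ecal$ and $(A_N:N\in\Ecal)$ satisfying (a)--(d).

\begin{defi}\label{poset}
A condition in $\Pbb(K)$ is a pair $p=(X_p,\Ncal_p)$ where:
\begin{enumerate}
\item $X_p$ is a finite antichain of $T$ with $\wedge(X_p)\subseteq K$;
\item $\Ncal_p$ is a finite subset of $\Ecal$, linearly ordered by $\in$;
\item each $N\in\Ncal_p$ accepts every node of $X_p\setminus N$.
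\end{enumerate}
We put $q\leq p$ if $X_q\supseteq X_p$ and $\Ncal_q\supseteq\Ncal_p$.
\end{defi}

For $N\in\Ncal_p$ let $p\res N=(X_p\cap N,\Ncal_p\cap N)$. This is a condition, and
it belongs to $N$. Fix a sufficiently large regular $\lambda$. Call a countable
$M\prec H(\lambda)$ \emph{suitable} if it contains $T$, $K$, $\Jcal$, $H(\theta)$
and $(A_N:N\in\Ecal)$. In that case $\Pbb(K)\in M$ and $M\cap H(\theta)\in\Ecal$.

\begin{teo}\label{proper}
If $M$ is suitable, then every condition $q$ with $M\cap H(\theta)\in\Ncal_q$ is
$(M,\Pbb(K))$-generic. Consequently, $\Pbb(K)$ is proper.
\end{teo}

\begin{proof}
Let $N=M\cap H(\theta)$ and $\delta=\delta_N$. Every condition $p\in M$ is extended
by the condition $(X_p,\Ncal_p\cup\{N\})$, so the second assertion follows from the
first. For the first, let $D\in M$ be dense and let $r\in D$ satisfy $N\in\Ncal_r$.
We must show that $r$ is compatible with a member of $D\cap M$.

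Suppose $s\in M$ is a condition extending $r\res N$. The nodes and models of $s$ all
belong to $N$, and so to every model in $\Ncal_r\setminus N$. Hence
$(X_r\cup X_s,\Ncal_r\cup\Ncal_s)$ is a condition provided that, for each
$x\in X_r\setminus N$,
\begin{enumerate}
\item[(i)] every $y\in X_s\setminus X_r$ is incomparable with $x$ and satisfies
$x\wedge y\in K$;
\item[(ii)] every model in $\Ncal_s\setminus\Ncal_r$ accepts $x$.
\end{enumerate}
If $X_r\subseteq N$, then any $s\in D\cap M$ extending $r\res N$ will do. Otherwise,
let $\sigma\in T_\delta^n$ list the set $\{x\res\delta:x\in X_r\setminus N\}$
without repetition. Note that $\sigma\in A_N^n$. By normality there is
$\gamma<\delta$ such that the coordinates of $\sigma\res\gamma$ are distinct.

For $\tau\in T^{\otimes n}$ let $\Ccal(\tau)$ be the set of pairs $(s,Q)$ such that
$$
s\in D,\qquad Q\in\Ncal_s,\qquad s\res Q=r\res N,
$$
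and every node of $X_s\setminus Q$ is above some coordinate of $\tau$. Let
$$
U=\{\tau\in T^{\otimes n}:\text{for all $z\in H(\theta)$ there is
$(s,Q)\in\Ccal(\tau)$ with $z\in Q$}\}.
$$
Since $D$ and $r\res N$ are in $M$, so is the map $\tau\mapsto\Ccal(\tau)$. Thus
$U\in N$, and clearly $U$ is downward closed. The next two claims take care of (i)
and (ii), respectively.

\begin{cla}\label{first}
There is $\tau\in U\cap N$ extending $\sigma\res\gamma$ such that $\sigma\perp\tau$
and $\sigma(i)\wedge\tau(i)\in K$ for all $i<n$.
\end{cla}

\begin{proof}
Let $\xi<\delta$. If $\sigma\res\xi$ were not in $U$, then by elementarity some
$z\in M\cap H(\theta)=N$ would witness this. That is impossible, because
$(r,N)\in\Ccal(\sigma\res\xi)$. Hence $\sigma\in[U]_\delta$, and so
$\sigma\in[U(\sigma\res\gamma)]_\delta$. Apply (a) to $U(\sigma\res\gamma)$ and
$\sigma$. Since $\sigma\in A_N^n$, the resulting $\tau$ has the required meets. It
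is comparable with $\sigma\res\gamma$ and is not below $\sigma$, so it extends
$\sigma\res\gamma$.
\end{proof}

Fix such a $\tau$.

\begin{cla}\label{second}
There is $(s,Q)\in\Ccal(\tau)\cap M$ such that all models in $\Ncal_s\setminus Q$
accept $\sigma$.
\end{cla}

\begin{proof}
Let $R$ be the set of those $\rho\in T^{\otimes n}$ for which there is no
$(s,Q)\in\Ccal(\tau)$ such that all models in $\Ncal_s\setminus Q$ accept $\rho$.
Then $R$ is downward closed. It is defined from parameters in $M$, so $R\in N$.

Since $\tau\in U$, there is $(s,Q)\in\Ccal(\tau)$ with $R\in Q$. The set
$\Ncal_s\setminus Q$ is an $\in$-chain with least element $Q$ and, by the definition
of $R$, no element of $R$ is accepted by all of its models. By Lemma~\ref{chain} we
must have $R\in\Jcal$.

As $\sigma\in A_N^n$, property (b) now gives $\xi<\delta$ with
$\sigma\res\xi\notin R$. By elementarity, this is witnessed by a pair in
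$\Ccal(\tau)\cap M$. That pair is as required, since a model which accepts
$\sigma\res\xi$ also accepts $\sigma$.
\end{proof}

Take $(s,Q)$ as in Claim~\ref{second}. Then $s\in D\cap M$ and $s$ extends
$s\res Q=r\res N$. In particular, $X_s\setminus X_r\subseteq X_s\setminus Q$ and
$\Ncal_s\setminus\Ncal_r\subseteq\Ncal_s\setminus Q$. Let $x\in X_r\setminus N$, say
$x\geq\sigma(i)$. Claim~\ref{second} gives (ii). To check (i), let
$y\in X_s\setminus X_r$, say $y\geq\tau(j)$. If $i=j$, then by Claim~\ref{first} the
nodes $x$ and $y$ are incomparable and
$$
x\wedge y=\sigma(i)\wedge\tau(i)\in K.
$$
If $i\neq j$, choose $x'\in X_r$ above $\sigma(j)$. Both $y$ and $x'$ are above
$\sigma(j)\res\gamma$, while $x$ is above the different node $\sigma(i)\res\gamma$.
So $x$ and $y$ are incomparable and
$$
x\wedge y=x\wedge x'\in\wedge(X_r)\subseteq K.
$$
Thus $s$ is compatible with $r$.
\end{proof}

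\section{The main theorem}

It remains to make the generic antichain uncountable. No hypothesis beyond $\ZFC$
has been used so far, and none is needed for this step.

\begin{teo}\label{virtual}
Let $T$ be a normal Aronszajn tree and $K\subseteq T$. Some proper forcing adds an
uncountable antichain $X\subseteq T$ such that $\wedge(X)\subseteq K$ or
$\wedge(X)\cap K=\emptyset$.
\end{teo}

\begin{proof}
The statement is symmetric in $K$ and $T\setminus K$, so we may assume that we are
in the setting of \S 3. Let $M$ be suitable and $N=M\cap H(\theta)$. By (c) and (d)
there is a node $x\in A_N$. Then $q=(\{x\},\{N\})$ is a condition, and it is
$(M,\Pbb(K))$-generic by Theorem~\ref{proper}. We force with $\Pbb(K)$ below $q$.

If $G$ is a generic filter containing $q$, then $X=\bigcup_{p\in G}X_p$ is an
antichain with $\wedge(X)\subseteq K$, and $X\in M[G]$. If $X$ were countable, the
heights of its elements would be bounded by an ordinal in
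$M[G]\cap\omega_1=\delta_N$. But $x\in X$ has height $\delta_N$.
\end{proof}

We quote two known consequences of $\BPFA$, an axiom introduced in \cite{GS}. Both
are used in the same way in \cite{VV}. First, every $\Sigma_1$ statement with
parameters in $H(\omega_2)$ which holds in a proper forcing extension is true
\cite{Bagaria}. The existence of an antichain $X\subseteq T$, with heights unbounded
in $\omega_1$, such that $\wedge(X)\subseteq K$ or $\wedge(X)\cap K=\emptyset$, is a
$\Sigma_1$ statement about $T$, $K$ and $\omega_1$. So Theorem~\ref{virtual} shows
that $\BPFA$ implies $\CAT(T)$.

The second is the reduction mentioned in the introduction. Under $\BPFA$, if $\CAT$
holds, $B$ is a set of $\aleph_1$ reals and $C$ is a Countryman line, then every
uncountable linear order contains a copy of $\omega_1$, $\omega_1^*$, $B$, $C$ or
$C^*$. This comes from \cite{AS,Baumgartner}; for the form stated here see
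\cite[Theorem 1.1]{KM} and the paragraph following it. Together these give the main
theorem.

\begin{teo}
Under $\BPFA$, the statement $\CAT(T)$ holds for every normal Aronszajn tree $T$. In
particular $\BPFA$, with or without $\varphi$, implies $\CAT$ and the existence of a
five element basis for the uncountable linear orders.
\qed
\end{teo}

\end{document}
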